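\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\setlist{noitemsep,topsep=2pt}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ii}{\mathfrak{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sMh}{\widehat{\mathscr{M}}}
\newcommand{\Hol}[1]{\operatorname{Holant}(\neq_2\mid #1)}
\newcommand{\Pl}[1]{\operatorname{Pl-Holant}(\neq_2\mid #1)}
\newcommand{\CSP}{\operatorname{\#CSP}}
\newcommand{\PlCSP}{\operatorname{Pl-\#CSP}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sv}[3]{\left\langle #1;\,#2;\,#3\right\rangle}
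\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\title{\bf A Short Proof of the Complexity Trichotomy\\ for Planar Six-Vertex Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Fu and Shao proved that every six-vertex model with complex weights is
P-time computable on all graphs, or P-time computable on planar graphs and
\#P-hard in general, or \#P-hard on planar graphs, according to an explicit
criterion. We give a much shorter proof of the whole theorem. A doubling
argument on binary gadgets replaces the analysis of M\"obius transformations,
and four copies of the given signature replace the interpolation of crossover
signatures. The dichotomy for general graphs, which the original proof assumes,
is obtained here as a consequence.
\end{abstract}

\section{Introduction}

The six-vertex model assigns a weight to each Eulerian orientation of a
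4-regular graph. There are six ways to have two arrows enter a vertex and two
leave it. Each of them carries a number, an orientation is weighted by the
product of these numbers over the vertices, and the partition function is the
sum of the weights. The model goes back to Pauling's work on
ice~\cite{Pauling}, and Lieb solved the unweighted case asymptotically on the
square lattice~\cite{Lieb}. In complexity theory it is a base case in the
classification of Holant problems with asymmetric signatures.

Cai, Fu and Xia~\cite{CFX} determined the complexity of the partition function
on general graphs. Cai, Fu and Shao~\cite{CFS} then settled the planar case,
where two more algorithms appear. One is Kasteleyn's
algorithm~\cite{Kasteleyn}, possibly after a holographic
transformation~\cite{Val08}. The other, which they discovered, sums over the
directions of a family of closed curves. Their trichotomy is
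Theorem~\ref{main} below. Cai, Fan, Shao and Tang~\cite{CFST} have since built
on it to classify the planar eight-vertex model. We know of no earlier
simplification of its proof.

Most of the length of that proof lies in two hardness arguments, and we replace
both.

The first concerns signatures with no zero among their four outer entries. When
all binary gadgets have finite order, \cite{CFS} goes through the possible
orders and manufactures a M\"obius transformation of infinite order. We show
instead that the ratios realized by binary gadgets form a group which, if it is
finite, either forces the signature to be invariant under arrow reversal (up to
a sign) or contains the number $2$. The latter is absurd. If the group is
infinite, we can rescale the edges freely and impose the same invariance
ourselves. Either way only three parameters remain, and these are handled by
one interpolation argument.

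The second concerns signatures whose arrows pass straight through each vertex.
Here a non-planar \#CSP instance has to be drawn in the plane. For this,
\cite{CFS} interpolates two auxiliary crossing signatures, with a further gadget
when the weights are roots of unity. We observe that no crossing signature is
needed. A variable can be carried by two antiparallel strands, and when two such
pairs cross, the four crossing points show each of the four local configurations
once. Their total weight is a constant.

The hardness results we import are the Boolean \#CSP dichotomies, used only for
binary constraints, and the hardness of the Tutte polynomial at $(3,3)$ on planar
graphs. The proof in~\cite{CFS} uses these too. It also uses the dichotomy
of~\cite{CFX} and the theorem on redundant signatures of~\cite{CGW}, and we
assume neither. No lemma of~\cite{CFS} is assumed.

Several ingredients are not new, although we prove them in full. The division
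into cases, the algorithm of Lemma~\ref{loops}, the two matrices
in~\eqref{G}, and the plan for Case~III come from~\cite{CFS}. Representing a
\#CSP variable by an oriented cycle comes from~\cite{CFX}, and its planar form
from~\cite{CFS}. Lemma~\ref{interp}(a) is the lattice interpolation
of~\cite{CFX}; see also~\cite{CFST}. Lemma~\ref{twin} shortens the corresponding
lemma of~\cite{CFX,CFS} and keeps its idea of interpolating to a singular
signature; its first step reproves the special case of~\cite{CGW} that is needed.
Organizing a hardness proof around the group of binary gadgets is a theme of
recent work on non-planar Holant problems by Xia~\cite{Xia} and by Huang and
Fu~\cite{HF}.

\section{Preliminaries and Notations}

We write $\ii=\sqrt{-1}$, and $\mu_n$ for the group of $n$-th roots of unity.
As in~\cite{CFX}, weights are taken to be algebraic when we speak of Turing
machines. Algebraicity has no other role: for fixed weights, all our arithmetic
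takes place in one finitely generated subfield of $\C$.

\subsection{Definitions and Notations}

A \emph{signature} of arity $k$ is a function $\{0,1\}^k\to\C$. A
\emph{six-vertex signature} $f$ has arity $4$ and vanishes except for the entries
\[
a=f_{0011},\quad x=f_{1100},\qquad b=f_{0110},\quad y=f_{1001},\qquad
c=f_{0101},\quad z=f_{1010}.
\]
We call $(a,x)$ and $(b,y)$ the \emph{outer pairs} and $(c,z)$ the \emph{inner
pair}. A \emph{zero pair} is one whose entries both vanish. Throughout,
\[
p=ax,\qquad q=by,\qquad r=cz.
\]

Let $\mathcal F$ be a finite set of six-vertex signatures. An instance of
$\Hol{\mathcal F}$ is a 4-regular multigraph in which each vertex has a signature
from $\mathcal F$ and its half-edges are labeled $x_1,\dots,x_4$. Given an
orientation, let $x_i=1$ if that half-edge points away from the vertex and
$x_i=0$ otherwise. Thus each edge imposes the disequality $\neq_2$ on its two
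halves. The task is to compute the sum, over all orientations, of the product of
the vertex values. In $\Pl{\mathcal F}$ the graph is embedded in the plane and
the labels run counterclockwise at each vertex.

An instance of $\CSP(\mathcal B)$ consists of Boolean variables and constraints
from $\mathcal B$ applied to them, and asks for the sum over all assignments of
the product of the constraints. In $\PlCSP(\mathcal B)$ the incidence graph of
variables and constraints is planar. We identify a binary constraint with its
$2\times2$ matrix.

\subsection{Gadget Construction}

A \emph{planar gadget} is a planar instance with dangling edges in the outer
face. Summing over the internal edges gives its signature. We allow edges that
meet no vertex; if a substitution closes one into a loop, the loop contributes a
factor $2$.

Draw a vertex with $x_1$ above $x_2$ on the left, and $x_4$ above $x_3$ on the
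right. We identify $f$ with the $4\times4$ matrix of its values whose rows are
indexed by $x_1x_2$ and whose columns are indexed by $\bar x_4\bar x_3$. This
matrix is block diagonal, and we write
\[
f=\begin{bmatrix}a&0&0&0\\0&c&b&0\\0&y&z&0\\0&0&0&x\end{bmatrix}
 =\sv{a}{B}{x},\qquad\text{where } B=\begin{bmatrix}c&b\\y&z\end{bmatrix}.
\]
We call $B$ the \emph{inner matrix}. Joining the right side of $f$ to the left
side of $g$ gives the matrix product $fg$. Shifting the labels cyclically gives
the rotations
\begin{equation}\label{rot}
f^{\pi/2}=\sv{y}{\begin{bmatrix}z&a\\x&c\end{bmatrix}}{b},\qquad
f^{\pi}=\sv{x}{B^{T}}{a}.
\end{equation}
In particular a quarter turn exchanges $p$ with $q$, and $c$ with $z$.

\begin{definition}
Fix $f$. A signature is \emph{realizable} if it is a nonzero multiple of the
signature of a planar gadget made of copies of $f$. A six-vertex signature $g$ is
\emph{available} if $\Pl{\mathcal F\cup\{g\}}\le_T\Pl{\mathcal F}$ for every
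finite $\mathcal F$ containing $f$.
\end{definition}

Realizable six-vertex signatures are available. Available signatures can be added
to $\mathcal F$ one at a time, so their products, rotations and nonzero multiples
are available. To prove $\Pl f$ hard, it suffices to prove $\Pl{\mathcal G}$ hard
for some finite set $\mathcal G$ of available signatures.

\subsection{Polynomial Interpolation}

\begin{lemma}\label{interp}
Let $g$ be available.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose $g=\sum_i\lambda_iE_i$, where all $\lambda_i\ne0$ and the $E_i$
are six-vertex signatures with $E_i^2=E_i$ and $E_iE_j=0$ for $i\ne j$. Let
$\nu_i\neq 0$ be numbers such that $\prod_i\lambda_i^{e_i}=1$ implies
$\prod_i\nu_i^{e_i}=1$ for all integers $e_i$. Then $\sum_i\nu_iE_i$ is
available.
\item If $g=\sv0B0$ and $\det B\ne0$, then $\sv0I0$ is available.
\end{enumerate}
\end{lemma}

\begin{proof}
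Take an instance with $m$ occurrences of the desired signature, and let $\Phi(h)$
be its value when $h$ is put in their place. This is a form of degree $m$ in the
entries of $h$. The oracle gives $\Phi(g^k)$ for polynomially many $k\ge1$.

(a) Write $\Phi(\sum_i\xi_iE_i)=\sum_eC_e\xi^e$, a sum of polynomially many
monomials. Group the exponents $e$ by the value $\Lambda=\lambda^e$, and let
$C_\Lambda$ be the sum of the $C_e$ in a group. Then
$\Phi(g^k)=\sum_\Lambda C_\Lambda\Lambda^k$, and a Vandermonde system yields every
$C_\Lambda$. By hypothesis $\nu^e$ is constant on each group, so we can compute
$\sum_eC_e\nu^e$.

(b) The substitution $\Psi(A)\mapsto\Psi(BA)$ is an invertible linear operator on
the forms of degree $m$ in a $2\times2$ matrix $A$. This space has dimension
$d=\binom{m+3}{3}$. Compute the characteristic polynomial
$\sum_{k=0}^d\gamma_kX^k$ of the operator. Then $\gamma_0\ne0$, and the
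Cayley--Hamilton theorem gives $\sum_k\gamma_k\Phi(\sv0{B^k}0)=0$. Solve for the
term $k=0$.
\end{proof}

\subsection{Tractable Signature Sets}

The class $\sP$ consists of products of unary functions, binary equalities and
binary disequalities. The class $\sA$ consists of the functions
$\lambda\cdot\mathbf 1_S\cdot\ii^{Q}$, where $\lambda\in\C$, $S$ is an affine
subspace over $\Z_2$, and $Q$ is an integer polynomial of degree at most $2$ whose
cross terms have even coefficients. The class $\sM$ consists of the matchgate
signatures. Put $H=\frac1{\sqrt2}\mat111{-1}$ and $\widehat g=H^{\otimes k}g$ for
$g$ of arity $k$, and let $\sMh=\{g:\widehat g\in\sM\}$. All four classes are
invariant under rotation, and $\sP$ and $\sA$ under all permutations of the
variables.

\begin{theorem}[\cite{Val02,Val08,CG}]\label{match}
Say that $g$ is even (odd) if it is supported on inputs of even (odd) weight. A
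binary signature is in $\sM$ iff it is even or odd. A signature $g$ of arity $4$
is in $\sM$ iff it is even or odd and
\begin{equation}\label{mgi}
\sum_{i=1}^4(-1)^i\,g(\alpha\oplus e_i)\,g(\bar\alpha\oplus e_i)=0,
\end{equation}
where $e_i$ is the $i$-th unit vector, $\alpha=1000$ in the even case, and
$\alpha=0000$ in the odd case. If $f\in\sM\cup\sMh$, then $\Pl f$ is in P-time.
\end{theorem}

The last statement is Kasteleyn's algorithm: both $\neq_2$ and its transform
$(1,0,0,-1)$ under $H$ lie in $\sM$. For a six-vertex signature, \eqref{mgi} says
that
\begin{equation}\label{ff}
f\in\sM\iff r=p+q\iff\det B=ax .
\end{equation}

\begin{lemma}\label{binary}
Let $G$ be a binary constraint.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $G$ has exactly one zero entry, then $G\notin\sP\cup\sA\cup\sMh$.
\item Suppose $G$ has no zero entry. If $G\in\sP$, then $\det G=0$. If $G\in\sA$,
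then all ratios of entries lie in $\mu_4$, and $G_{00}G_{11}=\pm G_{01}G_{10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The support of a function in $\sP\cup\sA$ is empty or affine, so it cannot have
size $3$. The matrix $HGH$ is even or odd iff
$(G_{00},G_{01})=\pm(G_{11},G_{10})$, and then the zeros of $G$ come in pairs.
Part (b) is immediate from the definitions.
\end{proof}

\subsection{Known Dichotomies and Hardness Results}

\begin{theorem}[\cite{CLX,CF}]\label{csp}
Let $\mathcal B$ be a finite set of signatures. If $\mathcal B\subseteq\sP$ or
$\mathcal B\subseteq\sA$, then $\CSP(\mathcal B)$ is in P-time, and otherwise it is
\#P-hard. If $\mathcal B$ is contained in none of $\sP$, $\sA$, $\sMh$, then
$\PlCSP(\mathcal B)$ is \#P-hard.
\end{theorem}

\begin{theorem}[\cite{LV,Vertigan}]\label{tutte}
If $a=x=b=y=1$ and $c=z=2$, then $\Pl f$ is \#P-hard.
\end{theorem}

Indeed, Las Vergnas~\cite{LV} showed that the value on the medial graph of a
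connected plane graph $G$ is $2T(G;3,3)$, where $T$ is the Tutte polynomial.
Vertigan~\cite{Vertigan} showed that this evaluation is \#P-hard on planar graphs.

\section{Main Theorem, Proof Outline and Sample Problems}

\begin{theorem}[Cai, Fu and Shao~\cite{CFS}]\label{main}
For a six-vertex signature $f$ with $a,b,c,x,y,z\in\C$, consider the following
conditions.
\begin{enumerate}
\item $f\in\sP\cup\sA$.
\item Each of the pairs $(a,x)$, $(b,y)$, $(c,z)$ contains a zero.
\item $f\in\sM\cup\sMh$.
\item $c=z=0$, and either
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(ax)^2=(by)^2$, or
\item $x=a\ii^\alpha$, $b=a\sqrt\ii^{\,\beta}$ and $y=a\sqrt\ii^{\,\gamma}$ for
some $\alpha,\beta,\gamma\in\mathbb N$ with $\beta\equiv\gamma\pmod2$.
\end{enumerate}
\end{enumerate}
The problem $\Pl f$ is in P-time if one of conditions 1--4 holds, and is \#P-hard
otherwise. The problem $\Hol f$ is in P-time if condition 1 or 2 holds, and is
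\#P-hard otherwise.
\end{theorem}

Every $f$ falls under at least one of the following cases.
\begin{description}
\item[Case I:] $p=q=r=0$. This is condition 2, and Section~\ref{final} gives the
algorithm.
\item[Case II:] There is a zero pair. The problem is a \#CSP on closed curves
(Section~\ref{II}).
\item[Case III:] There is no zero pair, and $pq=0$. Unless $f\in\sM$, we can erase
an outer pair and return to Case~II (Section~\ref{III}).
\item[Case IV:] There is no zero pair, and $pq\ne0$. Unless $f\in\sM$, we reach the
signature of Theorem~\ref{tutte} (Section~\ref{IV}).
\end{description}

Two problems illustrate the outline. Counting the Eulerian orientations of a planar
4-regular graph is the case where all six entries are $1$; it is hard by the first
step of Lemma~\ref{twin}. Next take $a=x=1$, $b=y=e^{\pi\ii/8}$ and $c=z=0$. The
proof of Theorem~\ref{inner} extracts Ising interactions from this signature. These
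are tractable on planar graphs, so the hardness comes from the crossings provided by
Lemma~\ref{ribbon}(c).

\section{Case II: One Zero Pair}\label{II}

\begin{lemma}\label{ribbon}
Let $\mathcal B$ be a finite set of binary constraints, and let
$\mathcal G=\{\sv0G0:G\in\mathcal B\}$. Then
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\PlCSP(\mathcal B)\le_T\Pl{\mathcal G}$;
\item $\CSP(\mathcal B)\le_T\Hol{\mathcal G}$;
\item $\CSP(\mathcal B)\le_T\Pl{\mathcal G\cup\{f\}}$ for every $f$ with $c=z=0$
and $pq\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
View an instance as a multigraph whose vertices are the variables and whose edges
are the constraints. An isolated variable contributes a factor $2$, so assume there
is none. Draw the graph in general position, with no crossings in part (a), and with
no crossing at the midpoint of an edge.

Thicken each variable $u$ to a small disk with a thin ribbon running along each
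incident half-edge. The boundary of this shape is a closed curve $C_u$. At the
midpoint of an edge two ribbon tips touch and form a vertex of degree $4$. If the
edge is the constraint $G(u,v)$, put $\sv0G0$ at this vertex, with $x_1,x_2$ on the
ribbon of $u$ and $x_4,x_3$ on the ribbon of $v$.

This signature forces $x_1\ne x_2$ and $x_3\ne x_4$, so a nonzero term directs each
$C_u$ consistently. Let $u=0$ if $C_u$ keeps its ribbons on its right, and $u=1$
otherwise. The index $01$, as a row or as a column, means that the upper strand runs
to the right and the lower strand to the left. Hence the row index is $01$ iff
$u=0$, and the column index is $01$ iff $v=0$. So the vertex has value $G(u,v)$.
This proves (a). It also proves (b), where strands may cross without meeting.

For (c), wherever two ribbons cross, put $f$ at the four crossing points, all four
copies turned the same way (Figure~\ref{cross}). As $f$ forces $x_1\ne x_3$ and
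$x_2\ne x_4$, each $C_u$ is still directed consistently. The two sides of a ribbon
have opposite directions, so the four copies see each of the four values of
$(x_1,x_2)$ once. Their product is $abxy=pq$ for every assignment. The value of the
\#CSP instance is therefore multiplied by a known power of $pq$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,>=stealth]
\fill[gray!15] (-1.2,0) rectangle (2.2,1);
\fill[gray!15] (0,-1) rectangle (1,2);
\draw[->,thick] (-1.2,1)--(2.2,1);
\draw[<-,thick] (-1.2,0)--(2.2,0);
\draw[->,thick] (0,-1)--(0,2);
\draw[<-,thick] (1,-1)--(1,2);
\foreach \i in {0,1} \foreach \j in {0,1} \fill (\i,\j) circle (2.2pt);
\node[above left] at (0,1) {$a$};
\node[above right] at (1,1) {$b$};
\node[below left] at (0,0) {$y$};
\node[below right] at (1,0) {$x$};
\end{tikzpicture}
\caption{Two ribbons crossing, with $x_1$ on the left at each vertex. Reversing
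either ribbon only permutes the four weights.}\label{cross}
\end{figure}

\begin{theorem}\label{outer}
Suppose an outer pair of $f$ is a zero pair. If $f\notin\sP\cup\sA\cup\sMh$, then
$\Pl f$ is \#P-hard. If $f\notin\sP\cup\sA$, then $\Hol f$ is \#P-hard.
\end{theorem}

\begin{proof}
Rotate so that $f=\sv0B0$. By Lemma~\ref{ribbon} and Theorem~\ref{csp}, it suffices
to show that each of $\sP$, $\sA$, $\sMh$ contains $f$ if it contains $B$. We have
\[
f(x_1,x_2,x_3,x_4)=B(x_1,x_3)\cdot[x_1\ne x_2]\cdot[x_3\ne x_4],
\]
which settles $\sP$ and $\sA$. It also gives
$\widehat f(w)=\frac12(-1)^{w_2+w_4}\widehat B(w_1\oplus w_2,w_3\oplus w_4)$. If
$\widehat B$ is even or odd, then so is $\widehat f$. Moreover
$\widehat f(w)\widehat f(\bar w)$ depends only on $w_1\oplus w_2$ and
$w_3\oplus w_4$. So in~\eqref{mgi} the terms $i=1,2$ cancel, as do the terms $i=3,4$.
Thus $B\in\sMh$ implies $f\in\sMh$.
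\end{proof}

We turn to a zero inner pair. When $pq\ne0$, condition 4(ii) is equivalent to
\begin{equation}\label{ii}
x/a,\quad y/b,\quad (b/a)^2\ \in\ \mu_4 .
\end{equation}

\begin{lemma}\label{loops}
If $f$ satisfies condition 4 and $pq\neq0$, then $\Pl f$ is in P-time.
\end{lemma}

\begin{proof}
Going straight ahead at every vertex splits the graph into closed curves
$C_1,\dots,C_k$. The nonzero terms $W(u)$ correspond to the choices
$u\in\{0,1\}^k$ of a direction for each curve.

Reversing one of the two strands at a vertex moves its weight to the other outer
pair. Reversing both moves it to the other entry of the same pair. So a crossing of
$C_i$ with $C_j$, for $i\ne j$, has weight proportional to
$\rho^{u_i}\sigma^{u_j}(p/q)^{\pm u_iu_j}$, where $\rho$ and $\sigma$ are ratios of
entries from different pairs. A self-crossing of $C_i$ has weight proportional to
$\tau^{u_i}$, where $\tau$ is the ratio of the two entries of one pair.

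Two closed curves in the plane cross an even number of times. Hence
\[
W(u)=W(0)\prod_i\lambda_i^{u_i}\prod_{i<j}(p/q)^{2m_{ij}u_iu_j},
\]
where the $m_{ij}$ are integers, and each $\lambda_i$ is a product of ratios within
pairs and an even number of ratios across pairs. All of these are easy to compute.

Under 4(i) the last product is $1$, so $\sum_uW(u)=W(0)\prod_i(1+\lambda_i)$.
Under~\eqref{ii}, ratios within pairs lie in $\mu_4$, and ratios across pairs lie in
the coset $(b/a)\mu_4$, whose square is $\mu_4$. Thus $p/q$ and all $\lambda_i$ lie
in $\mu_4$. Then $\sum_uW(u)/W(0)$ is an instance of \#CSP with the constraints
$\ii^u$ and $(-1)^{uv}$. Both are in $\sA$, so Theorem~\ref{csp} applies.
\end{proof}

\begin{theorem}\label{inner}
Suppose $c=z=0$ and neither outer pair is a zero pair. If condition 4 fails, then
$\Pl f$ is \#P-hard.
\end{theorem}

\begin{proof}
We have $f^2=\sv{a^2}{qI}{x^2}$ and $ff^\pi=\sv p{\diag(b^2,y^2)}p$. Their quarter
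turns are $\sv0{G_1}0$ and $\sv0{G_2}0$, where
\begin{equation}\label{G}
G_1=\begin{bmatrix}q&a^2\\x^2&q\end{bmatrix},\qquad
G_2=\begin{bmatrix}y^2&p\\p&b^2\end{bmatrix}.
\end{equation}
Since 4(i) fails, $p^2\ne q^2$.

If $pq=0$, rotate $f$ so that $p=0$ and $q\ne0$. Then $G_1$ has exactly one zero
entry. Hardness follows from Lemma~\ref{binary}(a), Theorem~\ref{csp} and
Lemma~\ref{ribbon}(a).

If $pq\ne0$, then $\CSP(G_1,G_2)\le_T\Pl f$ by Lemma~\ref{ribbon}(c). As
$\det G_1=q^2-p^2\ne0$, we have $G_1\notin\sP$. Suppose $G_1,G_2\in\sA$. By
Lemma~\ref{binary}(b), $q^2=\pm p^2$, and the numbers $a^2,q,p,b^2$ all lie in one
coset of $\mu_4$. Then $x/a=p/a^2$, $y/b=q/b^2$ and $b^2/a^2$ lie in $\mu_4$. This
is~\eqref{ii}, which we have excluded. So $\CSP(G_1,G_2)$ is \#P-hard.
\end{proof}

\section{Case III: No Zero Pair, with a Zero in an Outer Pair}\label{III}

\begin{theorem}\label{onezero}
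If $f\notin\sM$ has no zero pair and $pq=0$, then $\Pl f$ is \#P-hard.
\end{theorem}

\begin{proof}
Rotate so that $p=0$. Then $\det B=r-q\ne0$ by~\eqref{ff}. Since
$ff^\pi=\sv0{BB^T}0$, Lemma~\ref{interp}(b) makes $\sv0I0$ available. Multiplying it
by $f$ and by $f^{\pi/2}$, we obtain
\[
\sv0{\mat cbyz}0\qquad\text{and}\qquad\sv0{\mat zaxc}0 .
\]
If $r=0$, then $q\ne0$ and the first inner matrix has exactly one zero entry. If
$r\ne0$, the second has exactly one zero entry. Apply Lemma~\ref{binary}(a),
Theorem~\ref{csp} and Lemma~\ref{ribbon}(a).
\end{proof}

\section{Case IV: No Zero Pair, and No Zero in the Outer Pairs}\label{IV}

Call $f$ a \emph{twin signature} if $a=x$, $b=y$ and $c=z$. We first prove hardness
for twin signatures, and then reduce the rest of Case~IV to them.

\begin{lemma}\label{twin}
If $f\notin\sM$ is a twin signature and $abc\ne0$, then $\Pl f$ is \#P-hard.
\end{lemma}

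\begin{proof}
Let $E_0=\sv101$, $E_1=\sv0{\frac12\mat1111}0$ and $E_2=\sv0{\frac12\mat1{-1}{-1}1}0$.
These are orthogonal idempotents. Write $[u,v,w]=uE_0+vE_1+wE_2$, so that
\[
f=[a,\,c+b,\,c-b],\qquad f^{\pi/2}=[b,\,c+a,\,c-a].
\]
The signature of Theorem~\ref{tutte} is $[1,3,1]$.

\medskip\noindent{\bf Step 1: $c=\pm a$ or $c=\pm b$.}
After a rotation, $f$ is $[a,2c,0]$ or $[a,0,2c]$. By Lemma~\ref{interp}(a) with all
$\nu_i=1$, we get $[1,1,0]$ or $[1,0,1]$. Their quarter turns are $\frac12[1,3,-1]$
and $\frac12[-1,3,-1]$, and both have square $\frac14[1,9,1]$. From $[1,9,1]$,
Lemma~\ref{interp}(a) gives $[1,3,1]$. This step needs only $abc\ne0$.

\medskip\noindent{\bf Step 2: $c\ne\pm a$ and $c\ne\pm b$.}
We cannot have both $|c+b|=|c-b|=|a|$ and $|c+a|=|c-a|=|b|$. By the parallelogram law
they would give $|c|^2+|b|^2=|a|^2$ and $|c|^2+|a|^2=|b|^2$, so $c=0$. After a rotation
and a normalization, then, $f=[1,v,w]$, where $v,w$ are nonzero and not both roots of
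unity. Also $vw\ne1$ by~\eqref{ff}.

The lattice $L=\{(s,t)\in\Z^2:v^sw^t=1\}$ has rank at most $1$, so $L=\Z(s,t)$ for some
$(s,t)$, possibly zero. We will find nonzero $V,W$ with
\[
V^sW^t=1,\qquad V+W=\pm2,\qquad V\ne W.
\]
Then $[1,V,W]$ is available by Lemma~\ref{interp}(a). Its entries are $a=1$, $c=\pm1$
and $b\ne0$, so Step~1 finishes the proof.
\begin{itemize}
\item If $s=t$, let $V,W$ be the roots of $X^2-2X+vw$. They are distinct because
$vw\ne1$.
\item If $s=-t$, take $(V,W)=(v/c,w/c)$. They are distinct because $b\ne0$.
\item If $(s,t)=(\pm1,0)$, take $(1,-3)$. If $(s,t)=(0,\pm1)$, take $(-3,1)$.
\item Otherwise $|s|\ne|t|$ and $\max(|s|,|t|)\ge2$. The rational function
$R(\xi)=(1+\xi)^s(1-\xi)^t$ has degree at least $2$. The solution $\xi=0$ of
$R(\xi)=1$ is simple, since $R'(0)=s-t\neq0$. So there is another solution $\xi$ on
the Riemann sphere. It is not $\infty$, since $s+t\ne0$. It is not $\pm1$, where $R$
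is $0$, $\infty$ or a power of $2$ with nonzero exponent. Take $(V,W)=(1+\xi,1-\xi)$.
\qedhere
\end{itemize}
\end{proof}

For $t\ne0$ let $D_t=\sv1{\diag(1,t)}t$. Multiplying by $D_t$ on the left scales the
entries with $x_1=1$ by $t$. Together with rotations, it does the same for any $x_i$.
Such a scaling multiplies $p$, $q$ and $r$ by the same factor $t$, so by~\eqref{ff} it
does not affect membership in $\sM$.

\begin{lemma}\label{group}
Suppose $abxy\ne0$ and $c\ne0$. Then either $D_t$ is available for every $t\ne0$, or
$D_\epsilon f$ is a realizable twin signature for some $\epsilon=\pm1$.
\end{lemma}

\begin{proof}
In a nonzero term of a gadget, as many arrows enter as leave. So a realizable binary
signature has the form $(0,s,t,0)$, and we call $(s,t)$ a \emph{realizable vector}. A
plain edge gives $(1,1)$. Turning a gadget around swaps the two coordinates, and
joining two gadgets in series multiplies their vectors coordinatewise. Therefore
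\[
K=\{t\ne0:(1,t)\text{ is realizable}\}
\]
is a multiplicative subgroup of the field $\mathbb Q(a,b,c,x,y,z)$. For $t\in K$, placing
the gadget on the upper of two parallel edges realizes $D_t$.

If some $t\in K$ is not a root of unity, then Lemma~\ref{interp}(a), applied to
$D_t=\diag(1,1,t,t)$, gives the first alternative. So assume that $K$ consists of roots
of unity. A finitely generated field has only finitely many of them, so $K=\mu_n$ for
some $n$.

Let $g$ be any realizable six-vertex signature, with inner matrix
$B'=\mat{c'}{b'}{y'}{z'}$. Attaching a binary gadget to either side of $g$ shows that
$B'$ and $B'^{T}$ map realizable vectors to realizable vectors. Call a realizable vector
with exactly one zero coordinate a \emph{pin}. If there is no pin, every realizable
$(s,t)$ has $s^n=t^n$, and hence
\begin{equation}\label{power}
(c'+b't)^n=(y'+z't)^n\quad\text{and}\quad(c'+y't)^n=(b'+z't)^n
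\qquad\text{for all }t\in\mu_n .
\end{equation}

\medskip\noindent{\bf There is no pin, and $n\le2$.}
If $n=1$, then \eqref{power} for $f$ gives $c=z$ and $b=y$, and for $f^{\pi/2}$ it gives
$a=x$. If $n=2$, then \eqref{power} for $f$ gives
\[
c^2+b^2=y^2+z^2,\qquad c^2+y^2=b^2+z^2,\qquad cb=yz,
\]
and for $f^{\pi/2}$ it gives $za=xc$. Thus $z=\epsilon c$ with $\epsilon=\pm1$, and then
$y=\epsilon b$ and $x=\epsilon a$. In both cases the second alternative holds.

\medskip\noindent{\bf There is a pin, or $n\ge3$.}
We show that this is impossible. We claim the following for every $g$ as above.
\begin{quote}
$(*)$\quad If $b'y'\ne0$ and $d$ is a nonzero diagonal entry of $B'$, then
$b'/d,\ y'/d\in K$.
\end{quote}
Realizable vectors are closed under swapping coordinates, so it suffices to treat
$d=c'$. By transposition it suffices to treat $y'/c'$. If there is a pin, then $(1,0)$
is realizable, and so is its image $(c',y')$. If there is none, then $n\ge3$, and
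by~\eqref{power} the polynomial $(c'+b'X)^n-(y'+z'X)^n$ is a constant multiple of
$X^n-1$. Its coefficients of $X$ and $X^2$ vanish:
\[
c'^{\,n-1}b'=y'^{\,n-1}z',\qquad c'^{\,n-2}b'^{\,2}=y'^{\,n-2}z'^{\,2}.
\]
Dividing the square of the first equation by the second gives $c'^{\,n}=y'^{\,n}$. This
proves $(*)$.

Applying $(*)$ to $f$ and $f^{\pi/2}$ puts $b/c$, $y/c$ and $a/c$ in $K$. So
$t=c^2/(by)\in K$, and $fD_tf$ is realizable. Its corner entries are $a^2$ and $tx^2$,
and the upper left entry of its inner matrix is $c^2+tby=2c^2$. By~\eqref{rot}, its
quarter turn has an inner matrix of the form
\[
\begin{bmatrix}\ast&a^2\\tx^2&2c^2\end{bmatrix}.
\]
Now $(*)$ gives $a^2/(2c^2)\in K$. Since $a/c\in K$, we get $2\in K$, a contradiction.
\end{proof}

\begin{theorem}\label{nonzero}
If $f\notin\sM$ has no zero pair and $pq\ne0$, then $\Pl f$ is \#P-hard.
\end{theorem}

\begin{proof}
Rotate so that $c\ne0$. In the second alternative of Lemma~\ref{group},
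Lemma~\ref{twin} applies to $D_\epsilon f$. So assume that every $D_t$ is available.

We first arrange that $z\ne0$. Suppose $z=0$, and let $g=fD_t$ with $t=c^2/q$. The inner
matrices of $g^2$ and $g^3$ are
\[
\begin{bmatrix}2c^2&tbc\\cy&c^2\end{bmatrix}\qquad\text{and}\qquad
\begin{bmatrix}3c^3&2tbc^2\\2c^2y&c^3\end{bmatrix},
\]
so all six entries of $g^2$ and of $g^3$ are nonzero. The quantity $\chi=\det B/(ax)$ is
multiplicative, and $\chi(g)=\chi(f)\notin\{0,1\}$. Hence $\chi(g^2)$ and $\chi(g^3)$ are
not both $1$. Replace $f$ by one of $g^2,g^3$ that is not in $\sM$.

Now all six entries are nonzero. Choose $t_2,t_3,t_4$ with
\[
t_2^2=\frac{yz}{bc},\qquad t_3^2=\frac{xy}{ab},\qquad t_4=\frac{x\,t_2}{a\,t_3},
\]
and scale the entries with $x_i=1$ by $t_i$, for $i=2,3,4$. The three pairs become
$(at_3t_4,\,xt_2)$, $(bt_2t_3,\,yt_4)$ and $(ct_2t_4,\,zt_3)$, and the two entries of each
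pair are equal. This is an available twin signature outside $\sM$ with six nonzero
entries, so Lemma~\ref{twin} applies.
\end{proof}

\section{Proof of the Main Theorem}\label{final}

\noindent{\bf Proof of Tractability.}
Under condition 1, $\Hol f$ is a special case of $\CSP(f,\neq_2)$. Since $\neq_2$ lies in
$\sP\cap\sA$, Theorem~\ref{csp} applies.

Under condition 2, the support of $f$ lies within three strings, one from each pair. As
2-element subsets of $\{1,2,3,4\}$ these intersect pairwise, so they form a star or a
triangle. Reversing all arrows exchanges the two shapes, so assume a star. Then each
vertex has a distinguished half-edge that must point out, and exactly one of its other
three half-edges points out. If both halves of some edge are distinguished, the value is
$0$. Otherwise delete the edges whose direction has been forced. What remains must be
oriented with out-degree $1$ at every vertex. A connected component has exactly two such
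orientations if it has exactly one cycle, and none otherwise. The sum factors over the
components, so $\Hol f$ is in P-time.

Condition 3 is covered by Theorem~\ref{match}. Condition 4 is covered by
Lemma~\ref{loops} when $pq\ne0$. When $pq=0$, it forces $p=q=r=0$, which is condition 2.

\medskip\noindent{\bf Proof of Hardness on Planar Graphs.}
Suppose conditions 1--4 all fail. If an outer pair is a zero pair, apply
Theorem~\ref{outer}. If only the inner pair is a zero pair, apply Theorem~\ref{inner}. If
there is no zero pair, apply Theorem~\ref{onezero} or Theorem~\ref{nonzero}.

\medskip\noindent{\bf Proof of Hardness on General Graphs.}
Suppose conditions 1 and 2 fail. Permuting the variables of $f$ changes neither $\Hol f$
nor these two conditions. Exchanging $x_2$ with $x_3$ swaps the pairs $(a,x)$ and $(c,z)$,
and exchanging $x_3$ with $x_4$ swaps $(b,y)$ and $(c,z)$. So we may permute the three
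pairs at will.

If there is a zero pair, make it an outer pair and apply Theorem~\ref{outer}. Otherwise,
note that the equations
\[
r=p+q,\qquad p=q+r,\qquad q=r+p
\]
together imply $p=q=r=0$, which is condition 2. So one of them fails, and some permuted
copy of $f$ has no zero pair and is not in $\sM$. By Theorem~\ref{onezero} or
Theorem~\ref{nonzero}, that copy is \#P-hard already on planar graphs. \qed

\end{document}
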